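\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ep}{\varepsilon}

\title[The limit of fractional Sobolev inequalities]
{A Short Passage from the Fractional Sobolev Inequalities to the Moser-Trudinger-Onofri Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chang and Wang that the Moser-Trudinger-Onofri inequalities on $\mathbb{S}^2$ and $\mathbb{S}^4$ are limits of the sharp fractional Sobolev inequalities. A factor by factor comparison of eigenvalues and Fatou's lemma give the result on every sphere, for every function of finite energy. The same comparison justifies Branson's dimensional continuation.
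\end{abstract}

\maketitle

\section{Introduction}

In this note we simplify the passage from the sharp fractional Sobolev inequalities on the standard sphere $(\Sn,d\theta^2)$ to their exponential endpoint. Functions are real valued, $\fint$ is the average over the sphere, and $\bar f=\fint f\,d\theta$. For $n\geq1$ and $0<\gamma<\frac n2$, the Sobolev inequality of Lieb \cite{Li} and Beckner \cite{Be} states that
\begin{equation}\label{sob}
\left(\fint |f|^{\frac{2n}{n-2\gamma}}d\theta\right)^{\frac{n-2\gamma}{n}}
\leq \frac{\Gamma(\frac n2-\gamma)}{\Gamma(\frac n2+\gamma)}\fint fP_{2\gamma}f\,d\theta,
\quad \forall f\in H^{\gamma}(\Sn),
\end{equation}
where $P_{2\gamma}$ is the operator recalled in \S 2.1. The endpoint is the Moser-Trudinger-Onofri inequality
\begin{equation}\label{mto}
\frac{2(n-1)!}{n}\,\ln\fint e^{n(\omega-\bar\omega)}d\theta\leq\fint\omega P_n\omega\,d\theta,
\quad\forall\omega\in H^{n/2}(\Sn).
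\end{equation}
See \cite{Mo}, \cite{On} for $n=2$, \cite{BCY} for $n=4$, and \cite{Be}, \cite{CL} for general $n$.

The link between the two is suggested by a heuristic of T. Branson, described in \cite{CW}. On $\mathbb{S}^N$ with $N\geq3$, the choice $\gamma=1$ and $f=e^{\frac{N-2}{2}\omega}$ turns (\ref{sob}) into
\begin{equation}\label{branson}
\frac{N}{N-2}\left[\left(\fint e^{N\omega}d\theta\right)^{\frac{N-2}{N}}-\fint e^{(N-2)\omega}d\theta\right]
\leq\fint e^{(N-2)\omega}|\nabla_\theta\omega|^2d\theta,
\end{equation}
whose formal limit as $N\to2$ is (\ref{mto}) on $\mathbb{S}^2$. Chang and Wang \cite[Theorems 1 and 2]{CW} made this rigorous by fixing the sphere, taking $f=e^{(\frac n2-\gamma)\omega}$ with $\omega$ smooth, and letting $\gamma\to\frac n2$. They obtained (\ref{mto}) from (\ref{sob}) for $n=2$ and $n=4$, using extension formulas from scattering theory and uniform estimates for an adapted metric on the ball.

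Xiong \cite{Xi} then gave an elementary proof for all $n$, based on spherical harmonics. He expands the same $f$ to second order with a remainder bounded in $C^{2n}$, multiplies out the two quadratic terms, cancels up to an error of third order, and passes to the limit in the remaining series. Earlier, Jankowiak and Nguyen \cite[Section 5]{JN} had taken the limit $\gamma\to\frac n2$ in an improved form of (\ref{sob}). They use test functions $1+tF$ with $F$ bounded, followed by an approximation argument. Such test functions go back to Beckner \cite{Be}; see also \cite[\S 3.1.1]{DEJ}.

Our main tool is one observation. The eigenvalues of $P_{2\gamma}$, divided by the lowest one, are finite products with a simple pole at $\gamma=\frac n2$. When the pole is removed, \emph{every factor increases with $\gamma$}. So the limiting energy bounds all the normalised fractional energies, with constant one. With Beckner's test function, (\ref{mto}) then follows from one line of inequalities and Fatou's lemma (Theorem \ref{thm.1} in Section 3). There is no expansion, no error term and no density argument, and the integrability of $e^{n\omega}$ need not be known beforehand. With Branson's test function, the same bound reduces the convergence of the energy to the triangle inequality (Theorem \ref{thm.2} in Section 4). Either theorem, on its own, derives (\ref{mto}) as a limit of (\ref{sob}). The second recovers the two particular limits stated in \cite{CW} and \cite{Xi}.

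The idea of comparing these eigenvalues for different exponents is also Beckner's. Dolbeault and Zhang \cite[\S 2.2]{DZ} start from the same product and prove a sharper comparison, by a convexity computation with its first two logarithmic derivatives. That comparison gives the optimal subcritical inequalities. Our point is that for the endpoint it can be replaced by one that is visible on inspection. We use none of these results, apart from the inequality (\ref{sob}) whose limit is to be taken.

Section 2 fixes the notation and proves the comparison. Section 3 derives (\ref{mto}), and Section 4 treats the dimensional continuation.

\section{Spectral Preliminary}

\subsection{$P_{2\gamma}$ Operators}
Throughout the paper we write
$$
\ep=\frac n2-\gamma,\qquad \|f\|^2=\fint f^2d\theta,\qquad f=\sum_{k\geq0}f_k,
$$
where $f_k$ is a spherical harmonic of degree $k$. Thus $f_0=\bar f$ and $\triangle_\theta f_k=k(k+n-1)f_k$, and the squared norm of $H^s(\Sn)$ is $\sum(1+k)^{2s}\|f_k\|^2$. By definition, $P_{2\gamma}$ multiplies $f_k$ by
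$$
\lambda_k=\frac{\Gamma(k+n-\ep)}{\Gamma(k+\ep)},
$$
and $\fint fP_{2\gamma}f\,d\theta$ means $\sum\lambda_k\|f_k\|^2$. At $\ep=0$ we get the operator $P_n$, with eigenvalues $k(k+1)\cdots(k+n-1)$. In particular $P_2=\triangle_\theta$ on $\mathbb{S}^2$ and $P_4=\triangle_\theta^2+2\triangle_\theta$ on $\mathbb{S}^4$. In these two cases (\ref{mto}) reads
$$
\ln\fint_{\mathbb{S}^2}e^{2(\omega-\bar\omega)}d\theta\leq\fint_{\mathbb{S}^2}|\nabla_\theta\omega|^2d\theta,
\qquad
3\ln\fint_{\mathbb{S}^4}e^{4(\omega-\bar\omega)}d\theta
\leq\fint_{\mathbb{S}^4}\left(|\triangle_\theta\omega|^2+2|\nabla_\theta\omega|^2\right)d\theta,
$$
which are the inequalities considered in \cite{CW}.

\subsection{Product Formula}
For $k\geq1$, the identity $\Gamma(x+1)=x\Gamma(x)$ gives
\begin{equation}\label{product}
\frac{\lambda_k}{\lambda_0}=\frac{a_k(\ep)}{\ep},\quad\text{where}\quad
a_k(\ep)=(n-\ep)\prod_{j=1}^{k-1}\frac{n+j-\ep}{j+\ep}.
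\end{equation}
For $0\leq\ep<\frac n2$ put $E_\ep(f)=\sum_{k\geq1}a_k(\ep)\|f_k\|^2$. Then (\ref{sob}) is exactly
\begin{equation}\label{sob2}
\left(\fint|f|^{n/\ep}d\theta\right)^{2\ep/n}\leq\bar f^{\,2}+\frac1\ep E_\ep(f).
\end{equation}

\begin{lemma}\label{lem.mono}
Let $\omega\in H^{n/2}(\Sn)$. As $\ep$ decreases to $0$, $E_\ep(\omega)$ increases to
$$
E_0(\omega)=\frac{1}{(n-1)!}\fint\omega P_n\omega\,d\theta<\infty.
$$
\end{lemma}

\begin{proof}
Each factor of $a_k(\ep)$ is positive and decreasing in $\ep$. Hence $a_k(\ep)$ increases to
$a_k(0)=\frac{k(k+1)\cdots(k+n-1)}{(n-1)!}$, and monotone convergence applies to the series.
\end{proof}

\section{Inequalities on $\Sn$}

\begin{theorem}\label{thm.1}
For every $n\geq1$, the Moser-Trudinger-Onofri inequality (\ref{mto}) is the limit of the Sobolev inequalities (\ref{sob}). More precisely, let $\omega\in H^{n/2}(\Sn)$ and $u=\omega-\bar\omega$. Apply (\ref{sob}) to $f=1+\ep u$ and raise it to the power $\frac{n}{2\ep}$. As $\gamma\to\frac n2$, its two sides converge to the two sides of
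\begin{equation}\label{mto2}
\fint e^{nu}d\theta\leq\exp\left(\frac{n}{2(n-1)!}\fint\omega P_n\omega\,d\theta\right).
\end{equation}
\end{theorem}

\begin{proof}
We have $f\in H^\gamma(\Sn)$, $\bar f=1$ and $E_\ep(f)=\ep^2E_\ep(\omega)$. By (\ref{sob2}), Lemma \ref{lem.mono} and $1+x\leq e^x$,
\begin{equation}\label{chain}
\fint|1+\ep u|^{n/\ep}d\theta\ \leq\ \bigl(1+\ep E_\ep(\omega)\bigr)^{\frac{n}{2\ep}}\ \leq\ e^{\frac n2E_0(\omega)}.
\end{equation}
The integrand tends pointwise to $e^{nu}$ as $\ep\to0$. Fatou's lemma gives (\ref{mto2}), which is (\ref{mto}).

As for the convergence of each side, the middle term of (\ref{chain}) tends to the last one because $E_\ep(\omega)\to E_0(\omega)$. The first term tends to $\fint e^{nu}d\theta$ by dominated convergence: its integrand is at most $e^{nu}+e^{-nu}$, which is integrable by (\ref{mto2}) for $\pm\omega$.
\end{proof}

\section{Dimensional Continuation}

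We now turn to the test function used in \cite{CW}. This section is independent of Section 3.

\begin{theorem}\label{thm.2}
Let $n\geq1$, $\omega\in C^\infty(\Sn)$ and $f=e^{\ep\omega}$. Write (\ref{sob}) in the equivalent form
\begin{equation}\label{AB}
A(\gamma,\omega):=\frac{\lambda_0}{\ep^2}\left[\left(\fint f^{n/\ep}d\theta\right)^{2\ep/n}-\fint f^2d\theta\right]
\leq\frac1{\ep^2}\fint f\,(P_{2\gamma}-\lambda_0)f\,d\theta=:B(\gamma,\omega).
\end{equation}
As $\gamma\to\frac n2$, $A(\gamma,\omega)$ tends to the left side of (\ref{mto}) and $B(\gamma,\omega)$ tends to the right side.
\end{theorem}

\begin{proof}
Note that $\lambda_0/\ep=\Gamma(n-\ep)/\Gamma(1+\ep)\to(n-1)!$. The limit of $A$ is a derivative, as in \cite{CW}. Indeed, the bracket equals $(\fint e^{n\omega}d\theta)^{2\ep/n}-\fint e^{2\ep\omega}d\theta$. It vanishes at $\ep=0$, and its derivative there is
$$
\frac2n\ln\fint e^{n\omega}d\theta-2\bar\omega=\frac2n\ln\fint e^{n(\omega-\bar\omega)}d\theta.
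$$

For $B$, write $f=1+\ep v$. The function $v=\omega\int_0^1e^{t\ep\omega}dt$ is smooth in $(\ep,\theta)\in\mathbb{R}\times\Sn$ and equals $\omega$ at $\ep=0$, so $v\to\omega$ in $H^{n/2}(\Sn)$. Since $E_\ep^{1/2}$ is a seminorm and $E_\ep\leq E_0$,
$$
\left|E_\ep(v)^{1/2}-E_\ep(\omega)^{1/2}\right|\leq E_0(v-\omega)^{1/2}\longrightarrow0.
$$
Hence, by (\ref{product}) and Lemma \ref{lem.mono},
\[
B(\gamma,\omega)=\sum_{k\geq1}(\lambda_k-\lambda_0)\|v_k\|^2
=\frac{\lambda_0}{\ep}\left(E_\ep(v)-\ep\|v-\bar v\|^2\right)
\longrightarrow\fint\omega P_n\omega\,d\theta.\qedhere
\]
\end{proof}

\begin{remark}
On $\mathbb{S}^2$, the dimension in Branson's formula can itself be taken as the continuous parameter. For real $N>2$ and smooth $\omega$, put $\ep=\frac{N-2}{N}$ and $f=e^{\frac{N-2}{2}\omega}$ in (\ref{sob2}). Since $\bar f^{\,2}\leq\|f\|^2$ and $E_\ep(f)\leq E_0(f)=\fint|\nabla_\theta f|^2d\theta$, we get
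$$
\frac{N}{N-2}\left[\left(\fint_{\mathbb{S}^2}e^{N\omega}d\theta\right)^{\frac{N-2}{N}}-\fint_{\mathbb{S}^2}e^{(N-2)\omega}d\theta\right]
\leq\frac{N^2}{4}\fint_{\mathbb{S}^2}e^{(N-2)\omega}|\nabla_\theta\omega|^2d\theta.
$$
This is (\ref{branson}) on the fixed sphere $\mathbb{S}^2$, up to the factor $N^2/4$, which tends to $1$ as $N\to2$.
\end{remark}

\begin{thebibliography}{BCY}

\bibitem[Be]{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem[BCY]{BCY} T. P. Branson, S.-Y. A. Chang and P. C. Yang, \emph{Estimates and extremals for zeta function determinants on four-manifolds}, Comm. Math. Phys. \textbf{149} (1992), 241--262.

\bibitem[CL]{CL} E. Carlen and M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.

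\bibitem[CW]{CW} S.-Y. A. Chang and F. Wang, \emph{Limit of fractional power Sobolev inequalities}, arXiv:1704.06048.

\bibitem[DEJ]{DEJ} J. Dolbeault, M. J. Esteban and G. Jankowiak, \emph{The Moser-Trudinger-Onofri inequality}, arXiv:1403.5042.

\bibitem[DZ]{DZ} J. Dolbeault and A. Zhang, \emph{Optimal functional inequalities for fractional operators on the sphere and applications}, Adv. Nonlinear Stud. \textbf{16} (2016), 863--880; arXiv:1608.08763.

\bibitem[JN]{JN} G. Jankowiak and V. H. Nguyen, \emph{Fractional Sobolev and Hardy-Littlewood-Sobolev inequalities}, arXiv:1404.1028.

\bibitem[Li]{Li} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem[Mo]{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem[On]{On} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. \textbf{86} (1982), 321--326.

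\bibitem[Xi]{Xi} J. Xiong, \emph{A derivation of the sharp Moser-Trudinger-Onofri inequalities from the fractional Sobolev inequalities}, arXiv:1804.02807.

\end{thebibliography}

\end{document}
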